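# A short proof that the optimal Łojasiewicz–Simon exponent is an invariant of the reduced singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amdeberhan and Hà proved that Lyapunov–Schmidt reduction preserves all Łojasiewicz–Simon exponents of an analytic functional. They also proved that the reduced germ is unique up to an analytic change of variables tangent to the identity, and that the optimal exponent is given by arc and divisorial formulas. We give a short proof of all three statements under the same hypotheses. The first two follow from one identity: the functional equals its reduced energy plus a quadratic form in its own gradient. The third is a cycle of three elementary implications on a principalization.

## 1. The theorem

All maps are real analytic germs. We write $f\lesssim g$ if $f\le Cg$ near the origin for some constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

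**Setting** (that of [AH, §2]). Let $X,Y$ be real Banach spaces with a continuous bilinear pairing $\langle\cdot,\cdot\rangle:Y\times X\to\mathbb R$. Let $E:(X,0)\to\mathbb R$ and $M:(X,0)\to Y$ satisfy
$$E(0)=0,\qquad dE(0)=0,\qquad dE(x)[v]=\langle M(x),v\rangle .$$
Assume that $L=DM(0)$ is Fredholm, and put $K=\ker L$. Fix a basis of $K$, so that $K$ and $K^*$ are identified with $\mathbb R^r$.

For a closed complement $Z$ of $K$ in $X$, let $Z^\circ=\{y\in Y:\langle y,Z\rangle=0\}$. Call $Z$ *compatible* if $Y=\operatorname{Ran}L\oplus Z^\circ$ and the restriction map
$$\rho:Z^\circ\to K^*,\qquad \rho(y)=\langle y,\cdot\rangle|_K,$$
is an isomorphism. Let $P:X\to K$ and $R:Y\to\operatorname{Ran}L$ be the projections along $Z$ and $Z^\circ$. For small $\xi\in K$, let $c(\xi)$ be the unique small solution $x$ of
$$Px=\xi,\qquad RM(x)=0.$$
The *reduced energy* is $\Gamma=E\circ c$.

An exponent $\theta\in[1/2,1)$ is *admissible for $E$* if $|E|^\theta\lesssim\|M\|_Y$, and *admissible for $\Gamma$* if $|\Gamma|^\theta\lesssim|\nabla\Gamma|$. The infimum of the exponents admissible for $E$ is $\theta_{\rm LS}(E,0)$.

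**Arcs.** Let $J=(\partial_1\Gamma,\dots,\partial_r\Gamma)$ be the Jacobian ideal. For an analytic arc $\gamma:(\mathbb R,0)\to(K,0)$, put $\nu_\gamma(f)=\operatorname{ord}_t(f\circ\gamma)$. For an ideal $I$, put $\nu_\gamma(I)=\min_{f\in I}\nu_\gamma(f)$. The real integral closure $\overline I^{\,\mathbb R}$ consists of the germs $f$ with $\nu_\gamma(f)\ge\nu_\gamma(I)$ for every $\gamma$. Set
$$\mathcal L^{\mathbb R}_{(\Gamma)}(J)=\inf\bigl\{q/p:\ p,q\in\mathbb Z_{>0},\ \Gamma^q\in\overline{J^p}^{\,\mathbb R}\bigr\}.$$

**Divisors.** Suppose $\Gamma\not\equiv0$. By Hironaka's theorem (see [BM]), $(\Gamma)$ and $J$ have a *common principalization* $\pi$. We use only the following properties. The map $\pi$ is a proper analytic map from an $r$-dimensional manifold onto a neighbourhood of $0\in K$. Every point of $\pi^{-1}(0)$ is the centre of a chart $y=(y_1,\dots,y_r)$ in which
$$\Gamma\circ\pi=u\,y^a,\qquad(\partial_1\Gamma\circ\pi,\dots,\partial_r\Gamma\circ\pi)=(y^b)\ \text{ as ideals},\tag{1}$$
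with $u$ a unit and $a,b\in\mathbb Z_{\ge0}^r$.

In this chart the associated divisor is the union of the hyperplanes $\{y_j=0\}$ with $a_j+b_j>0$. The component $F$ containing $\{y_j=0\}$ has $\operatorname{ord}_F\Gamma=a_j$ and $\operatorname{ord}_FJ=b_j$.

**Theorem** (Amdeberhan–Hà [AH, Theorems 2.4, 2.5, 3.1 and 3.4]). *Let $Z$ be a compatible complement, with reduced energy $\Gamma$.*

**(A)** *$E$ and $\Gamma$ have the same admissible exponents.*

**(B)** *If $\Gamma_0,\Gamma_1$ are the reduced energies of any two compatible complements, then $\Gamma_1\circ\varphi=\Gamma_0$ for an analytic diffeomorphism germ $\varphi$ of $(K,0)$ with $D\varphi(0)=\mathrm{id}_K$.*

**(C)** *Suppose $\Gamma\not\equiv0$. Let $\pi$ be any common principalization, and let $F_i$ be the components of its divisor whose images contain $0$. Then*
$$\theta_{\rm LS}(E,0)=\mathcal L^{\mathbb R}_{(\Gamma)}(J)=\sup_{\Gamma\circ\gamma\not\equiv0}\frac{\nu_\gamma(J)}{\nu_\gamma(\Gamma)}=\max_{\operatorname{ord}_{F_i}\Gamma>0}\frac{\operatorname{ord}_{F_i}J}{\operatorname{ord}_{F_i}\Gamma}.$$
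*This number is rational and is itself admissible. Moreover $m=\operatorname{ord}_0\Gamma\ge3$, and $(m-1)/m\le\theta_{\rm LS}(E,0)<1$.*

## 2. Earlier proofs and what is new

Simon [S] proved his inequality by reduction to $K$. He inverted the sum of the gradient and the projection onto $K$ (see also Jendoubi [Je]), and our chart in §3 is a variant of his. Feehan [F] identified the full and residual exponents in his setting by means of a splitting lemma in Banach spaces. In finite dimensions, Greuel and Pfister [GP] give a short proof that the residual germ is unique once the splitting has been constructed. Rationality and the valuative description of finite-dimensional exponents go back to Lejeune-Jalabert and Teissier [LT] and Bochnak and Risler [BR]. Bierstone and Milman [BM] derived the gradient inequality from resolution of singularities.

The only earlier proof of the full theorem that I know is the one in [AH]. The contribution here is a simpler proof.

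* **The main change is in (B).** The proof in [AH] joins the two complements by a path and shows that every complement on the path is compatible. It builds a family of reductions uniformly along the path, extracts a time-dependent vector field from a moving splitting of $X$, integrates it, and linearizes the flow. None of these steps is needed here, and neither is a splitting lemma. We evaluate identity (3) below for one reduction on the other. This shows that, after an evident reparametrization, the two reduced energies *agree modulo the square of the Jacobian ideal*. One $r\times r$ matrix equation removes the difference.

* **Part (A) is read off from the same identity.** It replaces the separate comparison estimates of [AH, Lemma 2.3]. We also do not need the symmetry of $L$ or the description of its range in [AH, Lemma 2.1].

* **Part (C) uses one external theorem instead of three.** The proof in [AH] uses Łojasiewicz's gradient inequality, the equivalence of the arc and inequality criteria for real integral closure, and principalization. We use only the principalization, which already occurs in the statement.

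The substitution that produces the matrix equation is the device behind Tougeron's implicit function theorem [T]. See [CKM, Proposition 2.2] for the resulting equivalence in formal power series. We carry out this step in full. The idea that a function modulo the square of its Jacobian ideal is an intrinsic datum also underlies Joyce's d-critical loci [Jo].

Apart from principalization, the proof uses only calculus and the analytic inverse and implicit function theorems.

## 3. The identity, and the proof of (A)

**Lemma.** *The derivative $Dc(0)$ is the inclusion $K\subset X$, and*
$$M(c(\xi))=\rho^{-1}\nabla\Gamma(\xi),\qquad\nabla\Gamma(\xi)=O(|\xi|^2).\tag{2}$$
*There is an analytic family of bounded operators $A(x):\operatorname{Ran}L\to X$ such that*
$$\boxed{\,E(x)=\Gamma(Px)+\langle w,A(x)w\rangle,\qquad w=RM(x).\,}\tag{3}$$

*Proof.* Since $dE(0)=0$, we have $M(0)\in Z^\circ$ and $\rho M(0)=0$, so $M(0)=0$.

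Use $(\xi,w)=(Px,RM(x))$ as coordinates on $X$. The derivative of this map at $0$ is the isomorphism $(P,L):K\oplus Z\to K\times\operatorname{Ran}L$. It therefore has an analytic inverse $x=\Psi(\xi,w)$ on a product of small balls. By definition $c(\xi)=\Psi(\xi,0)$. For $h\in K$ we have $(P,L)h=(h,0)$, so $Dc(0)h=h$.

By the choice of coordinates,
$$\Psi(\xi,w)-\xi\in Z,\qquad M(\Psi(\xi,w))-w\in Z^\circ .$$
The first relation shows that $Dc(\xi)h-h\in Z$ and that $D_w\Psi$ takes values in $Z$. The second then gives
$$D\Gamma(\xi)h=\langle M(c(\xi)),Dc(\xi)h\rangle=\langle M(c(\xi)),h\rangle$$
and
$$\frac d{dt}E(\Psi(\xi,tw))=\langle tw,\,D_w\Psi(\xi,tw)\,w\rangle .$$

The first formula proves (2), because $M(c(\xi))\in Z^\circ$ and $M(c(\xi))=L\xi+O(|\xi|^2)=O(|\xi|^2)$. Integrating the second over $[0,1]$ proves (3), with
$$A(x)=\int_0^1t\,D_w\Psi(\xi,tw)\,dt .$$
This is analytic, by termwise integration of the power series of $D_w\Psi$. ∎

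**Proof of (A).** By (2), $\|M(c(\xi))\|\asymp|\nabla\Gamma(\xi)|$. Setting $x=c(\xi)$ shows that an exponent admissible for $E$ is admissible for $\Gamma$.

Conversely, let $\theta$ be admissible for $\Gamma$, and write $x=\Psi(\xi,w)$. Since $\|w\|\lesssim\|M(x)\|$ and $M\circ\Psi$ is Lipschitz near $0$,
$$|\Gamma(\xi)|^\theta\lesssim\|M(\Psi(\xi,0))\|\lesssim\|M(x)\|+\|w\|\lesssim\|M(x)\| .$$
As $2\theta\ge1$, identity (3) gives $|E(x)|^\theta\lesssim|\Gamma(\xi)|^\theta+\|w\|^{2\theta}\lesssim\|M(x)\|$. ∎

## 4. Proof of (B)

Use subscripts $0$ and $1$ for the two reductions, and put
$$g=\nabla\Gamma_1,\qquad\alpha=P_0\circ c_1 .$$
By the Lemma, $g(\xi)=O(|\xi|^2)$ and $D\alpha(0)=\mathrm{id}_K$.

Evaluate identity (3) for $Z_0$ at $x=c_1(\xi)$. The left side is $\Gamma_1(\xi)$. By (2), $w=Tg(\xi)$ for the fixed linear map $T=R_0\rho_1^{-1}$. Hence
$$\Gamma_0\circ\alpha=\Gamma_1+g^{\mathsf T}Bg,\tag{4}$$
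where $B(\xi)$ is the analytic $r\times r$ matrix with entries $-\langle Te_i,A_0(c_1(\xi))Te_j\rangle$.

We absorb the last term by a substitution $\xi\mapsto\xi+Ug(\xi)$, with $U$ an $r\times r$ matrix. Taylor's formula reads
$$\Gamma_1(\xi+v)=\Gamma_1(\xi)+g(\xi)^{\mathsf T}v+v^{\mathsf T}H(\xi,v)\,v,$$
where $H(\xi,v)=\int_0^1(1-t)\,D^2\Gamma_1(\xi+tv)\,dt$. The matrix $H$ is analytic, and $H(0,0)=0$ because $g=O(|\xi|^2)$. Taking $v=Ug(\xi)$ gives
$$\Gamma_1(\xi+Ug)=\Gamma_1(\xi)+g^{\mathsf T}G(\xi,U)\,g,\qquad G(\xi,U)=U+U^{\mathsf T}H(\xi,Ug(\xi))\,U.\tag{5}$$

Since $g(0)=0$, the map $G$ is defined and analytic near $(0,B(0))$, and $G(0,U)=U$. The implicit function theorem therefore gives an analytic matrix $U(\xi)$ with $U(0)=B(0)$ and
$$G(\xi,U(\xi))=B(\xi).$$

Put $\tau(\xi)=\xi+U(\xi)g(\xi)=\xi+O(|\xi|^2)$. By (4) and (5), $\Gamma_1\circ\tau=\Gamma_0\circ\alpha$. Both $\tau$ and $\alpha$ fix $0$ and are tangent to the identity, so $\varphi=\tau\circ\alpha^{-1}$ has the required properties. ∎

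## 5. Proof of (C)

In a chart (1), each $\partial_i\Gamma\circ\pi$ is an analytic multiple of $y^b$, and $y^b$ is an analytic combination of these functions. So on a small cube $\{|y_j|<\varepsilon\}$, with $\varepsilon<1$,
$$|\Gamma\circ\pi|\asymp|y^a|,\qquad|(\nabla\Gamma)\circ\pi|\asymp|y^b|.\tag{6}$$
Cover the compact fibre $\pi^{-1}(0)$ by finitely many such cubes centred on it. Since $\pi$ is proper and surjective, their images cover a neighbourhood of $0$.

Every $F_i$ meets one of these cubes, and every coordinate hyperplane of a cube meets $\pi^{-1}(0)$. Thus the maximum in (C) is the rational number
$$\mu=\max\{b_j/a_j:\ a_j>0\},$$
taken over all the cubes.

In each cube some $a_k$ is positive, since $\Gamma(0)=0$. For every such $k$,
$$\partial_{y_k}(\Gamma\circ\pi)=(a_ku+y_k\partial_{y_k}u)\,y^{a-e_k}$$
is a unit germ times $y^{a-e_k}$. By the chain rule it lies in $(y^b)$, so $b\le a-e_k$ componentwise. Hence $b_j<a_j$ when $a_j>0$, and $b_j=0$ when $a_j=0$. In particular,
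$$\mu<1,\qquad b_j\le\mu a_j\ \text{ for all }j.\tag{7}$$

**Claim.** For real $\theta>0$, the following are equivalent:

* (i) $\theta\ge\mu$;
* (ii) $|\Gamma|^\theta\lesssim|\nabla\Gamma|$;
* (iii) $\theta\,\nu_\gamma(\Gamma)\ge\nu_\gamma(J)$ for every arc $\gamma$.

*(i) ⇒ (ii).* By (7), $|y^a|^\theta\le|y^b|$ on each cube. Apply (6).

*(ii) ⇒ (iii).* Restrict to $\gamma$ and compare orders in $t$.

*(iii) ⇒ (i).* In any cube, take $\gamma(t)=\pi(t^{n_1},\dots,t^{n_r})$ with positive integers $n_i$. Then $\gamma(0)=0$, and (iii) reads $\theta\sum n_ia_i\ge\sum n_ib_i$. Letting $n_j\to\infty$ with the other $n_i$ fixed gives $\theta a_j\ge b_j$. This proves the Claim.

The equivalence of (i) and (iii) shows that the supremum over arcs equals $\mu$. Since $\nu_\gamma(J^p)=p\,\nu_\gamma(J)$, the condition $\Gamma^q\in\overline{J^p}^{\,\mathbb R}$ is (iii) for $\theta=q/p$. Hence $\mathcal L^{\mathbb R}_{(\Gamma)}(J)=\mu$. (If real integral closure is defined by inequalities instead, the condition is (ii), with the same result.)

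By (2), $m\ge3$. A line on which the leading form of $\Gamma$ is not identically zero has $\nu_\gamma(\Gamma)=m$ and $\nu_\gamma(J)\ge m-1$. Therefore
$$\frac23\le\frac{m-1}m\le\mu<1 .$$
By the equivalence of (i) and (ii), the exponents admissible for $\Gamma$ form exactly the interval $[\mu,1)$. By (A), the same holds for $E$. ∎

## 6. Remarks

1. By (B) and the chain rule, $\varphi^*$ carries the pair $(J(\Gamma_1),(\Gamma_1))$ to $(J(\Gamma_0),(\Gamma_0))$. Since $D\varphi(0)=\mathrm{id}_K$, the two germs also have the same order and the same leading form on $K$. These are the intrinsic data of [AH, Remark 3.3].

2. In the case $\Gamma\equiv0$, which (C) excludes, part (A) gives $\theta_{\rm LS}(E,0)=1/2$. So the optimal exponent is always rational and attained, and it never lies in $(1/2,2/3)$.

3. Here is identity (4) in the simplest case. Take $E(s,z)=s^3+z^2/2$ on $\mathbb R^2$, with $Z_0=\mathbb R(0,1)$ and $Z_1=\mathbb R(1,1)$. Then $\Gamma_0(s)=s^3$ and $c_1(\xi)=(s,-3s^2)$, where $\xi=s+3s^2$. Thus $\alpha(\xi)=s$, $\Gamma_1(\xi)=s^3+\frac92s^4$ and $\Gamma_1'(\xi)=3s^2$, so
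$$\Gamma_0\circ\alpha=\Gamma_1-\tfrac12(\Gamma_1')^2 .$$
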